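\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\sc Rounding of Fisher Zeros by Quenched Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the complex temperature plane, the zeros of the partition function of the square lattice Ising model condense on curves. We prove that an arbitrarily weak Gaussian perturbation of the couplings destroys this picture. For Gaussian couplings of any mean and any positive variance, which includes the Edwards--Anderson spin glass, the limiting distribution of zeros charges every open subset of the plane, in every dimension $d\ge2$. In dimension two we also prove a complex temperature version of the Aizenman--Wehr theorem: the quenched free energy has a continuous radial derivative. Consequently, an analytic arc which is not contained in a ray from the origin attracts only a subextensive number of zeros.
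\end{abstract}

{\bf AMS Subject Classification (2020):} 82B44, 82B20, 30C15

\medskip

{\it Keywords:} Fisher zeros, spin glass, Imry--Ma phenomenon.

\section{Introduction}

Yang and Lee \cite{YL} proposed to describe phase transitions through the complex zeros of the partition function. Fisher \cite{Fis} applied this idea to the inverse temperature $\beta$. For the Ising model on the square lattice, he found that the zeros condense on the curves
\begin{equation}\label{fisher}
|\sinh 2\beta|=1 .
\end{equation}
With suitable boundary conditions they lie exactly on these curves \cite{BK}, and their linear density is known \cite{LW}. Curves of zeros also appear at first order transitions of general periodic models. They are the places where the contributions of two phases to the partition function have the same modulus \cite{BBCKK}. Two-dimensional regions of zeros do occur in some periodic models, such as the anisotropic Ising model \cite{SK}.

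For disordered systems, the problem of locating the zeros has been solved mainly in mean field models. Derrida \cite{Der} found that the zeros of the random energy model occupy both curves and areas, and this was proved by Kabluchko and Klimovsky \cite{KK}. For spin glasses with short range interactions there are many numerical studies, mostly for $\pm J$ couplings, both in the temperature plane \cite{SaK,DL} and in the field plane \cite{ON,MNH}. They raise two questions. Do the zeros fill two-dimensional regions in the thermodynamic limit, and which ones? Can curves of zeros such as \eqref{fisher} survive the disorder? We know of no rigorous answer in the literature for the Edwards--Anderson model. The usual tools require positive Boltzmann weights or a convergent expansion, and neither is available at a general complex $\beta$.

In this paper we address both questions for couplings with a density. For Gaussian couplings the answer to the first is complete: the zeros fill the whole plane, in every dimension $d\ge 2$. In dimension two the answer to the second is negative for any strength of the disorder, with the possible exception of rays from the origin. The precise statements are in Section \ref{sec:res}.

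The starting point is the identity
\begin{equation}\label{green}
\sum_{k} f(\beta_k)=\frac1{2\pi}\int \Delta f(\beta)\,\log|Z(\beta)|\,\rd A(\beta).
\end{equation}
Here $Z$ is an entire function with zeros $\beta_k$, $f$ is smooth with compact support, and $\rd A$ is Lebesgue measure. It reduces the counting of zeros to estimates on $\log|Z(\beta)|$ at fixed $\beta$. This reduction is standard for random analytic functions \cite{Sod} and for non-Hermitian random matrices \cite{Gir,BYY}, and the difficulty is always to exclude very small values of $|Z|$. We use the randomness of the couplings near a surface to show that cutting the lattice along this surface changes $\log|Z|$ by an amount proportional to its area. This replaces the corresponding deterministic bound at real temperature.

With this estimate, two classical ideas can be applied at complex $\beta$. The first is the rare region mechanism of Griffiths \cite{Gri}. The second is the argument of Imry and Ma \cite{IM}, made rigorous by Aizenman and Wehr \cite{AW}: in two dimensions, bulk fluctuations of the disorder can exceed any boundary term. For real parameters this rounds first order transitions. We show that for complex parameters it dissolves curves of zeros.

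\section{The distribution of Fisher zeros}\label{sec:res}

For a finite graph $G$ with real couplings $J_e$ on its bonds, the partition function is
$$
Z_G(\beta)=\sum_{\sigma}\exp\Big(\beta\sum_{e}J_e\sigma_e\Big).
$$
The sum is over all assignments of spins $\sigma_x=\pm1$ to the vertices, and $\sigma_e=\sigma_x\sigma_y$ for $e=\{x,y\}$. This is an entire function, positive on $\R$. We fix $d\ge2$ and write $Z_L$ for the partition function of the box $\Lambda_L=\{1,\dots,L\}^d$ with nearest neighbor bonds. Its zeros $\beta_k$, counted with multiplicity, define the measure
$$
\mu_L=L^{-d}\sum_k\delta_{\beta_k}.
$$

Throughout the paper, the couplings are independent copies of a random variable $J$ such that
\begin{equation}\label{A1}
J \text{ has a bounded density } p,\qquad \E e^{\vartheta|J|}<\infty\ \text{ for some }\vartheta>0 .
\end{equation}
We write $\C^*=\C\setminus\{0\}$, and $\|X\|_q=(\E|X|^q)^{1/q}$ for a random variable $X$. The following preliminary statement defines the objects we study.

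\begin{proposition}\label{prop:lim}
The functions $u_L(\beta)=L^{-d}\,\E\log|Z_L(\beta)|$ converge locally uniformly on $\C^*$ to a continuous subharmonic function $u$. Let $\mu=\frac1{2\pi}\Delta u$. For every compact $\mathcal K\subset\C^*$ and $q\ge2$ there is a constant $C$ such that, for all $L$ and all smooth $f$ supported in $\mathcal K$,
\begin{equation}\label{local}
\Big\|\int f\,\rd\mu_L-\int f\,\rd\mu\Big\|_q\le \frac CL\int|\Delta f|\,\rd A .
\end{equation}
In particular $\mu_L\to\mu$ vaguely on $\C^*$, almost surely.
\end{proposition}

Our first main result concerns the support of $\mu$.

\begin{theorem}[The zeros fill the plane]\label{thm:fill}
Let $d\ge2$, and suppose that the support of the law of $J$ contains $[0,K_*)$, where $0<K_*\le\infty$. Then $\mu(D)>0$ for every open disk $D\subset\C^*$ which meets the set
$$
\{\beta:\ |\im\beta|>\pi/(4K_*)\}.
$$
In particular, if $J$ is Gaussian, with any mean and any positive variance, then $\supp\mu=\C^*$.
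\end{theorem}

Thus, in the Gaussian case, every disk contains a number of zeros proportional to the volume. This includes disks centered on the real axis, at any temperature.

A measure with full support could still put most of its mass on curves. Our second main result concerns this possibility. We assume that $x\mapsto xp(x)$ is locally absolutely continuous, and that
\begin{equation}\label{A2}
s(x):=-\frac{(xp(x))'}{p(x)}\quad\text{satisfies}\quad \E s(J)^2<\infty .
\end{equation}
Note that $\E s(J)=0$. For a Gaussian law with mean $a$ and variance $v>0$ we have $s(x)=x(x-a)/v-1$, so \eqref{A2} holds. A \emph{polar graph} is a curve $\{e^{\gamma(\theta)+\ii\theta}:\theta\in I\}$, where $I$ is a compact interval and $\gamma:I\to\R$ is Lipschitz.

\begin{theorem}[Rounding in two dimensions]\label{thm:round}
Let $d=2$ and assume \eqref{A2}. Then the following statements hold.
\begin{enumerate}
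\item[(i)] The radial derivative $\rho(\beta)=\frac{\rd}{\rd t}u(e^t\beta)\big|_{t=0}$ exists and is continuous on $\C^*$.
\item[(ii)] $\mu(\Gamma)=0$ for every polar graph $\Gamma$.
\item[(iii)] $\mu(\Gamma)=0$ for every regular real analytic arc $\Gamma\subset\C^*$ which is not contained in a ray from the origin.
\end{enumerate}
\end{theorem}

For real $\beta$, part (i) is the absence of latent heat proved in \cite{AW}. For a compact curve $\Gamma$ as in (ii) or (iii), Proposition \ref{prop:lim} gives
$$
\lim_{\delta\to0}\ \limsup_{L\to\infty}\ L^{-2}\,\#\{k:\dist(\beta_k,\Gamma)\le\delta\}=0\qquad\text{almost surely}.
$$
This applies to $J=1+\e g$, with $g$ a standard Gaussian and any $\e>0$. Therefore the disorder does not simply displace the curves \eqref{fisher}.

We do not treat discrete laws such as $\pm J$. We also do not decide whether some rays, of which there can be at most countably many, carry mass, nor whether $\mu$ has an absolutely continuous part.

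\section{Estimates on the logarithm of the partition function}

In this section $\beta$ belongs to a fixed compact set $\mathcal K\subset\C^*$. The constants $c,C>0$ depend only on $\mathcal K$, $d$ and the law of $J$.

\begin{definition}
For a random variable $X$ and $n\ge1$, we write $X\prec n$ if $\E e^{c|X|}\le e^{Cn}$.
\end{definition}

If $X\prec n$, then $\|X\|_q\le C_qn$ and $\P(|X|>C'n)\le e^{-n}$ for some constant $C'$. After a change of constants, the relation is preserved by sums of boundedly many terms. By Jensen's inequality it is preserved, with the same constants, by averages and conditional expectations.

\subsection{Small values}

The first lemma compares a sum of exponentials to its largest coefficient. It is an analogue of Mahler's inequality for polynomials in several variables \cite{Mah}.

\begin{lemma}\label{lem:small}
Let $S$ be a nonempty finite set of bonds, and let
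\begin{equation}\label{expand}
F=\sum_{\tau\in\{\pm1\}^S}c_\tau\exp\Big(\beta\sum_{e\in S}J_e\tau_e\Big),
\end{equation}
where the $c_\tau\in\C$ are deterministic and not all zero. Then, uniformly in the coefficients,
$$
\log|F|-\log\max_\tau|c_\tau|\prec|S| .
$$
\end{lemma}

\begin{proof}
First let $|S|=1$, so that $F=Ae^{\beta J}+Be^{-\beta J}$. Since $-J$ also satisfies \eqref{A1}, we may assume $A=1$ and $0<|B|\le1$, the case $B=0$ being clear. We have
$$
e^{-C|J|}\,|1+Be^{-2\beta J}|\le|F|\le2e^{C|J|}.
$$
Write $B=-e^{2\beta x_0}$ with $x_0\in\C$, and recall that $|1-e^{-z}|\ge c\min\{1,\dist(z,2\pi\ii\Z)\}$. For large $t$, the inequality $|1+Be^{-2\beta J}|\le e^{-t}$ therefore forces $J$ to be within distance $Ce^{-t}$ of the set $x_0+(\pi\ii/\beta)\Z$. At most $Ct$ points of this set are within distance one of $[-t,t]$. By \eqref{A1},
$$
\P\big(|1+Be^{-2\beta J}|\le e^{-t}\big)\le Cte^{-t}+Ce^{-\vartheta t},
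$$
which proves the lemma in this case.

In general, number the bonds $1,\dots,n$ and define
$$
M_k=\max_{\tau_{k+1},\dots,\tau_n}\Big|\sum_{\tau_1,\dots,\tau_k}c_\tau\exp\Big(\beta\sum_{i\le k}J_i\tau_i\Big)\Big| .
$$
Then $M_0=\max|c_\tau|$, $M_n=|F|$ and $M_k\le2e^{C|J_k|}M_{k-1}$. Taking $\tau_{k+1},\dots,\tau_n$ from a maximizer for $M_{k-1}$, we also get $M_k\ge|Ae^{\beta J_k}+Be^{-\beta J_k}|$, where $A,B$ depend only on $J_1,\dots,J_{k-1}$ and $\max(|A|,|B|)=M_{k-1}$. By the first case,
$$
\E\big[e^{c|\log M_k-\log M_{k-1}|}\,\big|\,J_1,\dots,J_{k-1}\big]\le C .
$$
We conclude by integrating out $J_n,\dots,J_1$ successively.
\end{proof}

For any set $S$ of bonds of $G$, the function $Z_G$ has the form \eqref{expand}. The coefficient $c_\tau$ is the total weight, computed with the bonds outside $S$, of the configurations such that $\sigma_e=\tau_e$ on $S$. We call these numbers the \emph{$S$-coefficients} of $Z_G$. They are independent of $J_S=(J_e)_{e\in S}$, so Lemma \ref{lem:small} applies conditionally on the other couplings.

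If $S$ is the set of all bonds, the coefficients are fixed nonnegative integers, not all zero. Hence $Z_G(\beta)\neq0$ almost surely, and for fixed $G$ all moments of $\log|Z_G(\beta)|$ are bounded on $\mathcal K$. By uniform integrability,
\begin{equation}\label{cont}
\beta\mapsto\log|Z_G(\beta)|\ \text{ is continuous from $\C^*$ to } L^2(\P).
\end{equation}

\begin{lemma}\label{lem:var}
For every finite graph $G$, every set $S$ of its bonds and every $q\ge2$,
$$
\big\|\,\E\big[\log|Z_G|\,\big|\,J_S\big]-\E\log|Z_G|\,\big\|_q\le C_q|S|^{1/2}.
$$
\end{lemma}

\begin{proof}
Reveal the couplings in $S$ one at a time. By Lemma \ref{lem:small} for a single bond $e$, the variable $\log|Z_G|$ is the sum of a term independent of $J_e$ and a term which is $\prec1$. The first term does not contribute to the martingale increment at $e$. So the increments are bounded in $L^q$, and Burkholder's inequality gives the result.
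\end{proof}

\subsection{The cost of a cut}

\begin{lemma}\label{lem:cut}
Let $G'$ be obtained from $G$ by deleting a nonempty set $S$ of bonds. Let $T\subset G'$ be a forest which contains all endpoints of $S$ and has at most one tree in each component of $G'$. Then, with $|T|$ the number of bonds of $T$,
$$
\log|Z_G|-\log|Z_{G'}|\prec|S|+|T| .
$$
\end{lemma}

\begin{proof}
The $S$-coefficients of $Z_G$ add up to $Z_{G'}$, so one of them has modulus at least $2^{-|S|}|Z_{G'}|$. Lemma \ref{lem:small} then bounds the negative part of $\log|Z_G|-\log|Z_{G'}|$.

For the positive part, fix the spins $\sigma$ at the vertices of $T$. Let $W(\sigma)$ be the sum over all other spins of the weight of the bonds outside $S\cup T$, so that
$$
Z_G=\sum_\sigma W(\sigma)\exp\Big(\beta\sum_{e\in S\cup T}J_e\sigma_e\Big).
$$
Flipping the spins of one tree does not change $W(\sigma)$, because we can flip the whole component of $G'$ which contains it. If there are $k$ trees, the $T$-coefficients of $Z_{G'}$ are therefore the numbers $2^kW(\sigma)$. Let $M$ be the largest of their moduli. There are $2^{k+|T|}$ choices of $\sigma$, hence
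$$
|Z_G|\le2^{|T|}M\exp\Big(C\sum_{e\in S\cup T}|J_e|\Big).
$$
The sum in the exponent is $\prec|S|+|T|$ by \eqref{A1}. The same is true of $\log M-\log|Z_{G'}|$, by Lemma \ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lim}]
Cut a rectangular box into two boxes along a coordinate hyperplane. The two new faces are connected, and we take for $T$ a spanning tree of each. By Lemma \ref{lem:cut}, the expectation of $\log|Z|$ changes by at most a constant times the number of deleted bonds. Repeating this operation, we cut $\Lambda_{kL}$ into $k^d$ translates of $\Lambda_L$ by deleting at most $dk^dL^{d-1}$ bonds. Hence $|u_{kL}-u_L|\le C/L$ on $\mathcal K$. Comparing $u_L$ and $u_{L'}$ to $u_{LL'}$, we see that $u_L$ has a limit $u$, and
$$
\sup_{\mathcal K}|u_L-u|\le C/L .
$$
Each $u_L$ is continuous by \eqref{cont} and subharmonic by \eqref{green}, so the same is true of $u$. By Lemma \ref{lem:var},
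$$
\big\|L^{-d}\log|Z_L(\beta)|-u(\beta)\big\|_q\le C_qL^{-d/2}+C/L\le C_q'/L .
$$
Now \eqref{local} follows from \eqref{green} and Minkowski's inequality. The almost sure convergence follows from the Borel--Cantelli lemma, applied to a countable dense family of test functions.
\end{proof}

\section{Proof of Theorem \ref{thm:fill}, the zeros fill the plane}

We first find a small graph with a zero in $D$. We then show that its almost isolated copies in $\Lambda_L$ keep their contribution to \eqref{green}, although the rest of the system may have many zeros nearby.

\subsection{Zeros of a cycle}

A cycle of length $2m$ with all couplings equal to $K$ has partition function
$$
P(\beta)=2^{2m}\big(\cosh^{2m}(\beta K)+\sinh^{2m}(\beta K)\big).
$$
It vanishes when $\tanh^{2m}(\beta K)=-1$. The map
$$
x\mapsto\tanh\Big(x+\frac{\ii\pi}4\Big)=\frac{\ii e^{2x}-1}{\ii e^{2x}+1}
$$
is a homeomorphism from $\R$ onto the open upper half of the unit circle. Therefore, as $m\to\infty$, every point of the lines $\im\beta=\pm\pi/(4K)$ is a limit of zeros of $P$.

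By the assumption on $D$, one of these lines meets $D$ for some $K\in(0,K_*)$. We fix this $K$, and then $m\ge2$ such that $P$ has a zero $\beta_*\in D$. Let $f$ be a smooth function with $0\le f\le1$ which equals one near $\beta_*$, and whose support is a compact subset of $D$ containing no other zero of $P$. Then $P$ does not vanish on $\mathcal K=\supp\Delta f$, and
\begin{equation}\label{onezero}
\frac1{2\pi}\int\Delta f\,\log|P|\,\rd A\ge1 .
\end{equation}
In the rest of this section, constants may depend on $K$, $m$ and $f$.

\subsection{Almost isolated cycles}

Consider the ladder $A=\{1,\dots,m\}\times\{1,2\}\times\{0\}^{d-2}$. Its perimeter is a cycle of length $2m$ through all its vertices. Let $B$ be the box of points within $\ell^\infty$ distance one of $A$. The shell $B\setminus A$ is connected, and we fix a spanning tree $T$ of it. For large $L$, the box $\Lambda_L$ contains $N_L\ge cL^d$ disjoint translates of $B$.

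Let $\e>0$ be small. We call one of the corresponding ladders \emph{special} if the couplings on its perimeter lie in $(K-\e,K+\e)$, and all other couplings with an endpoint in the ladder lie in $(-\e,\e)$. Since $0$ and $K$ are in the support of the law of $J$, this event has a probability $\pi_\e>0$ independent of $L$. Let $\mathcal F$ be the $\sigma$-field generated by the couplings with an endpoint in one of the ladders. The couplings in the shells are independent of $\mathcal F$.

\begin{lemma}\label{lem:ladder}
Condition on $\mathcal F$. Let $G$ be obtained from $\Lambda_L$ by removing the vertices of some of the ladders, and let $G'$ be obtained from $G$ by removing one more ladder, which is special. Then for small $\e$, uniformly in $\beta\in\mathcal K$, the ratio $R=Z_G/(PZ_{G'})$ satisfies
$$
\E\big[\,|\log|R||\ \big|\ \mathcal F\big]\le C\e^c .
$$
\end{lemma}

\begin{proof}
Fix the spins in the shell of this ladder, and sum the weight of the bonds touching the ladder over the spins of the ladder. The result is invariant under a global flip of the shell. Hence it depends only on $\tau=(\sigma_e)_{e\in T}$, and we denote it by $Y_\tau$. Since the ladder is special and $|P|\ge c$ on $\mathcal K$,
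$$
|Y_\tau/P-1|\le C\e\le1/2 .
$$
Let $c_\tau$ be the $T$-coefficients of $Z_{G'}$ and $M=\max|c_\tau|$. The $T$-coefficients of $Z_G$ are $Y_\tau c_\tau$. Applying Lemma \ref{lem:small} to both partition functions, we obtain $\log|R|\prec1$ conditionally on $\mathcal F$. Subtracting the two expansions, we also obtain
$$
|R-1|\le C\e N,\qquad N=\frac{M}{|Z_{G'}|}\exp\Big(C\sum_{e\in T}|J_e|\Big),
$$
and $\log N\prec1$ conditionally on $\mathcal F$. On the event $N\le\e^{-1/2}$ we have $|\log|R||\le C\e^{1/2}$. The complementary event has conditional probability at most $C\e^c$, and its contribution is bounded by the Cauchy--Schwarz inequality.
\end{proof}

We now remove the special ladders one at a time. If there are $\nu$ of them and $G_0$ is the remaining graph, then
$$
\log|Z_L|=\log|Z_{G_0}|+\nu\log|P|+\sum_{j=1}^\nu\log|R_j| ,
$$
where each $R_j$ is as in Lemma \ref{lem:ladder}. We insert this identity in \eqref{green}. The first term gives a nonnegative contribution, because $f\ge0$. By \eqref{onezero} and Lemma \ref{lem:ladder},
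$$
\E\sum_kf(\beta_k)\ge(1-C\e^c)\,\E\nu=(1-C\e^c)\,\pi_\e N_L .
$$
Fix $\e$ such that $C\e^c\le1/2$, divide by $L^d$ and use \eqref{local}. This gives $\mu(D)\ge\int f\,\rd\mu>0$ and completes the proof of Theorem \ref{thm:fill}. \qed

\section{Proof of Theorem \ref{thm:round}, rounding in two dimensions}

From now on $d=2$ and \eqref{A2} holds. The density of $e^tJ$ is $p_t(x)=e^{-t}p(e^{-t}x)$, and $\partial_tp_t(x)=p_t(x)s(e^{-t}x)$. Multiplying $\beta$ by $e^t$ is the same as multiplying all couplings by $e^t$. Therefore
\begin{equation}\label{radial}
u_L(e^t\beta)-u_L(\beta)=\int_0^t\rho_L(e^{t'}\beta)\,\rd t',\qquad
\rho_L(\beta):=L^{-2}\sum_{e}\E\big[s(J_e)\log|Z_L(\beta)|\big].
\end{equation}
The use of Fubini's theorem here is justified by \eqref{A2} and \eqref{cont}, which also show that $\rho_L$ is continuous. The main step is the following lemma.

\begin{lemma}\label{lem:AW}
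Let $\beta\in\C^*$. Suppose that $\beta_n^\pm\to\beta$ and $L_n^\pm\to\infty$. Then
$$
\rho_{L_n^+}(\beta_n^+)-\rho_{L_n^-}(\beta_n^-)\to0 .
$$
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{thm:round}]
By Lemma \ref{lem:AW} and compactness, the sequence $\rho_L$ is uniformly Cauchy on every compact subset of $\C^*$. Its limit $\rho$ is continuous, and passing to the limit in \eqref{radial} proves (i).

For (ii), we may divide $\Gamma$ into short pieces and use the conformal coordinate $w=\log\beta=t+\ii\theta$. We keep the notation $u,\rho,\mu$ in this coordinate. Thus $\mu=\frac1{2\pi}\Delta u$, $\partial_tu=\rho$ and $\Gamma=\{t=\gamma(\theta)\}$. For small $\delta$, choose a smooth function $0\le\varphi_\delta\le1$ which equals one on $\Gamma$, is supported within distance $\delta$ of $\Gamma$, and satisfies $|\Delta\varphi_\delta|\le C\delta^{-2}$. Its support has area at most $C\delta$.

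Since $\gamma$ is Lipschitz, there is a constant $b$ such that the translate $\psi_\delta(w)=\varphi_\delta(w-b\delta)$ vanishes on $\Gamma$. Hence
\begin{equation}\label{transl}
\int\psi_\delta\,\rd\mu\le\mu\big\{w:0<\dist(w,\Gamma)\le(b+1)\delta\big\}\longrightarrow0\qquad(\delta\to0).
\end{equation}
On the other hand, with $\rho_\delta(w)=\int_0^1\rho(w+yb\delta)\,\rd y$,
\begin{equation}\label{diff}
\int(\psi_\delta-\varphi_\delta)\,\rd\mu=\frac1{2\pi}\int\Delta\varphi_\delta(w)\big(u(w+b\delta)-u(w)\big)\rd A
=\frac b{2\pi}\int\delta\Delta\varphi_\delta\;\rho_\delta\,\rd A .
\end{equation}
The functions $\delta\Delta\varphi_\delta$ are bounded in $L^1$, are supported in a fixed compact set, and tend to zero as distributions. Their integrals against any continuous function therefore tend to zero. By (i), $\rho$ is continuous and $\rho_\delta\to\rho$ locally uniformly, so \eqref{diff} tends to zero. Together with \eqref{transl} and $\mu(\Gamma)\le\int\varphi_\delta\,\rd\mu$, this proves (ii).

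Along an arc as in (iii), $\arg\beta$ is a nonconstant real analytic function. Away from its isolated critical points, the arc is locally a polar graph. Since $u$ is continuous, $\mu$ has no atoms, and (iii) follows from (ii).
\end{proof}

It remains to prove Lemma \ref{lem:AW}. The strategy is that of Aizenman and Wehr \cite{AW}. We compare the responses of the two systems to the couplings in a square of side $\ell$. Their difference is at most a constant times $\ell$, and it also satisfies a central limit theorem on the scale $\ell$. These two facts are compatible only if it vanishes. At complex $\beta$ we have no Gibbs measures, so we take limits of the responses themselves.

\subsection{The response to local couplings}

It suffices to show that every subsequence has a further subsequence along which the conclusion of Lemma \ref{lem:AW} holds. We consider one of the two sequences $(L_n,\beta_n)$ and omit the sign. Let $I_n$ be the set of sites of $\Lambda_{L_n}$ at distance at least $\sqrt{L_n}$ from its complement. For a finite set $S$ of bonds of $\Z^2$ and large $n$, define a function of $j\in\R^S$ by
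$$
Y_{n,S}(j)=\frac1{|I_n|}\sum_{x\in I_n}\Big(\E\big[\log|Z_{L_n}(\beta_n)|\,\big|\,J_{S+x}=j\big]-\E\log|Z_{L_n}(\beta_n)|\Big).
$$
We regard it as a random variable by setting $j=J_S$. By Lemma \ref{lem:var}, each term of the average has $L^2$ norm at most $C|S|^{1/2}$. After a diagonal extraction, $Y_{n,S}$ converges weakly in $L^2$ to a limit $Y_S$, for every $S$. The limits have the following properties.
\begin{enumerate}
\item[(a)] $Y_S$ is a centered function of $J_S$, and $\|Y_S\|_2\le C|S|^{1/2}$.
\item[(b)] $\E[Y_{S'}\,|\,J_S]=Y_S$ if $S\subset S'$.
\item[(c)] $Y_{S+y}$ is the translate of $Y_S$ by $y$, for every $y\in\Z^2$.
\end{enumerate}
Indeed, (a) and (b) hold for each large $n$, and (c) holds because $|I_n\triangle(I_n+y)|=o(|I_n|)$.

Let $e_1,e_2$ be the bonds from the origin in the two positive coordinate directions. Since $s(J)$ is centered, Lemma \ref{lem:var} shows that each term of the sum defining $\rho_{L_n}(\beta_n)$ is bounded. All but $o(L_n^2)$ of the bonds are of the form $e_i+x$ with $x\in I_n$. Hence
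\begin{equation}\label{rholim}
\lim_{n\to\infty}\rho_{L_n}(\beta_n)=\sum_{i=1}^2\E\big[s(J_{e_i})\,Y_{\{e_i\}}\big].
\end{equation}

We perform this construction for both sequences, along a common subsequence, and set
$$
H_S=Y_S^+-Y_S^- .
$$
This family also satisfies (a), (b) and (c). By \eqref{rholim}, Lemma \ref{lem:AW} will follow once we show that $H_S=0$ for all $S$. This is the content of the next two lemmas. We denote by $S_\ell$ the set of bonds of $\Lambda_\ell$.

\subsection{The boundary bound and the central limit theorem}

\begin{lemma}\label{lem:bdry}
There is a constant $C_0$ such that $\P(|H_{S_\ell}|>C_0\ell)\le e^{-\ell}$ for all $\ell\ge2$.
\end{lemma}

\begin{proof}
Fix $\ell$, and let $n$ be large and $x\in I_n$. We delete the bonds joining $x+\Lambda_\ell$ to the rest of $\Lambda_{L_n}$. In Lemma \ref{lem:cut} we take for $T$ a spanning tree of the boundary ring of this square, together with a spanning tree of the ring surrounding it. This gives
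$$
\log|Z_{L_n}(\beta_n)|=\log|Z_{x+\Lambda_\ell}(\beta_n)|+\log|Z_{\rm out}(\beta_n)|+\mathcal R,\qquad \mathcal R\prec\ell ,
$$
where $Z_{\rm out}$ is independent of $J_{S_\ell+x}$. Let $X_\ell(\beta)=\log|Z_\ell(\beta)|-\E\log|Z_\ell(\beta)|$. Taking conditional expectations, centering and averaging over $x$, we obtain
\begin{equation}\label{convex}
\E\exp\big(c\,|Y_{n,S_\ell}-X_\ell(\beta_n)|\big)\le e^{C\ell},
\end{equation}
with constants independent of $n$ and $\ell$.

By \eqref{cont}, $X_\ell(\beta_n)\to X_\ell(\beta)$ in $L^2$. The set of $W\in L^2$ with $\E e^{c|W|}\le e^{C\ell}$ is convex, and it is closed by Fatou's lemma. It is therefore weakly closed, and \eqref{convex} implies $Y^\pm_{S_\ell}-X_\ell(\beta)\prec\ell$. The term $X_\ell(\beta)$ is the same for both signs. Hence $H_{S_\ell}\prec\ell$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:clt}
$H_S=0$ for every finite set $S$ of bonds.
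\end{lemma}

\begin{proof}
We use the Hoeffding decomposition \cite{Hoe}. For a nonempty finite set $A$ of bonds, let
$$
h_A=\sum_{B\subset A}(-1)^{|A\setminus B|}H_B .
$$
By (b) and the independence of the couplings, $h_A$ is a function of $J_A$ whose integral over any one of the variables $J_e$, $e\in A$, vanishes. So the $h_A$ are orthogonal, and $H_S=\sum_{\emptyset\ne A\subset S}h_A$.

Let $A_1,A_2,\dots$ represent the nonempty finite sets of bonds modulo translations. Let $n_i(\ell)$ be the number of translates of $A_i$ contained in $S_\ell$. Then $n_i(\ell)\le\ell^2$ and $n_i(\ell)/\ell^2\to1$. By (a) and (c),
$$
\sum_in_i(\ell)\,\|h_{A_i}\|_2^2=\|H_{S_\ell}\|_2^2\le C\ell^2 ,
$$
so that $v:=\sum_i\|h_{A_i}\|_2^2$ is finite. Let $v_k$ be the sum of the first $k$ terms of this series.

Consider the part of $H_{S_\ell}$ which comes from translates of $A_1,\dots,A_k$. Up to an error $o(\ell)$ in $L^2$, it is the sum over $x\in\Lambda_\ell$ of the variables $\sum_{i\le k}h_{A_i+x}$. These form a stationary field with finite range of dependence, and they are centered and orthogonal, with variance $v_k$. By the central limit theorem for such fields, this part divided by $\ell$ converges in law to a centered Gaussian of variance $v_k$. The remaining part of $H_{S_\ell}/\ell$ has variance at most $v-v_k$, uniformly in $\ell$. Letting $k\to\infty$, we conclude that $H_{S_\ell}/\ell$ converges in law to a centered Gaussian of variance $v$.

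By Lemma \ref{lem:bdry}, this Gaussian law is supported in $[-C_0,C_0]$. Hence $v=0$, and all the $h_A$ vanish.
\end{proof}

Together with \eqref{rholim}, this proves Lemma \ref{lem:AW} and completes the proof of Theorem \ref{thm:round}.

\end{document}
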